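# Curvature fluctuations and bounds on chaos in rare gas crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric theory of Hamiltonian chaos estimates the Lyapunov exponent of a Lennard-Jones crystal through a stochastic model of the Ricci curvature, and predicts $\lambda\propto e^2$ at low energy density $e$. We prove bounds on the exact dynamics instead. Consider the nearest-neighbor fcc crystal, with the anharmonicity cut off at large bond distortions. In the thermodynamic limit its Kolmogorov-Sinai entropy per atom is $O(T^{3/4})$ at almost every density, whereas the standard curvature bound gives $O(T^{1/2})$. After an arbitrarily small generic change of the force constants it is $O(T\log^6(1/T))$. Up to logarithms, this is the order expected from three-phonon scattering. For a finite crystal with the unmodified potential, the second-moment Lyapunov exponent, which is what the geometric formula computes, is of exact order $e$ at all but finitely many densities. Hence the $e^2$ law fails for this exponent.

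## I. INTRODUCTION

Lyapunov exponents of Hamiltonian systems with many degrees of freedom are known almost entirely from simulations. One of the few analytical approaches regards the trajectories as geodesics and replaces the Jacobi equation by a single oscillator with random frequency [1]. The mean and variance of the squared frequency are those of the Ricci curvature. The exponent is read from the growth of the second moments of the solution.

Casetti and Macchi [2] applied this method to an fcc Lennard-Jones crystal of 256 atoms. Their Monte Carlo averages gave $\lambda\propto e^2$ at low energy density and a crossover near $e\simeq0.15$.

The reduction to one oscillator is uncontrolled, and later simulations of anharmonic chains showed that its accuracy depends on the model [3]. Cumulant expansions retain the whole Hessian of the potential [4], but they too are approximate. Kinetic arguments tie the instability rate to the collision rate of the quasiparticles [5]. In a classical crystal with three-phonon processes that rate is proportional to the temperature $T$.

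The rigorous upper bounds known to us use the instantaneous stretching of tangent vectors [6,7]. At best they are linear in the amplitude of the curvature fluctuations, which gives $T^{1/2}$ in a crystal. They miss the central feature of the geometric estimate, namely that the instability is quadratic in this amplitude.

Here we recover that feature for the exact infinite-time exponents, uniformly in the number of atoms. The power $1/2$ in the bound on their sum becomes $3/4$ for nearest-neighbor forces, and $1$, up to logarithms, for generic force constants. No mixing or random-phase hypothesis is made. We also determine the true order of the second-moment exponent in finite crystals, including the size used in Ref. [2].

Section II derives the inequality that serves as our tool, and Sec. III applies it to the crystal. The three theorems are stated, proved and discussed in Sec. IV. Section V summarizes them and says what remains open.

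## II. CURVATURE TENSOR AND LYAPUNOV EXPONENTS

Let $\mathcal H=|p|^2/2+V(u)$ with $u\in\mathbb R^N$. For the Eisenhart metric the Jacobi equation is [1]

$$\ddot J+K(t)J=0,\qquad K_{ij}=R_{0i0j}=\partial_i\partial_jV(u(t)).\tag{1}$$

Let $M_t$ be its propagator and $\lambda_1\ge\dots\ge\lambda_{2N}$ its Lyapunov exponents. Brackets denote an average over an invariant probability measure on whose support $K$ is bounded. Put $x_+=\max(x,0)$ and $h=\langle\sum_m(\lambda_m)_+\rangle$. For the Gibbs measure, $h$ is the Kolmogorov-Sinai entropy by Pesin's formula [8].

Choose a positive matrix $\Omega$ with eigenvalues $\omega_i$, and set

$$W=\Omega^{-1/2}(K-\Omega^2)\Omega^{-1/2}.$$

The variables $\xi^\pm=(\Omega^{1/2}J\mp i\Omega^{-1/2}\dot J)/\sqrt2$ obey

$$\dot\xi^\pm=\pm i\Omega\xi^\pm\pm\tfrac i2W(\xi^++\xi^-).\tag{2}$$

The Hermitian part of this generator gives the standard bound $h\le\frac12\langle\mathrm{Tr}|W|\rangle$.

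To improve it, take the elements $W_{ij}$ in an orthonormal eigenbasis of $\Omega$. Define their spectral measures by $\langle W_{ij}(t)\overline{W_{ij}(0)}\rangle=\int e^{i\nu t}S_{ij}(d\nu)$, and put

$$\tau_\eta(x)=\frac1{2\pi}\int\frac{d\nu}{|\eta+i\nu|\,|\eta+i(\nu-x)|}.$$

**Lemma.** *For every $\eta>0$,*

$$h\le N\eta+\frac18\sum_{i,j}\sum_{\pm,\pm}\int S_{ij}(d\nu)\,\tau_\eta(\nu\pm\omega_i\pm\omega_j).\tag{3}$$

The proof applies Jensen's formula to a regularized determinant, a device taken from the spectral theory of Schrödinger operators [9].

*Proof.* Write (2) as $\dot\xi=(i\hat\Omega+P(t))\xi$, where $\hat\Omega$ is diagonal with entries $\epsilon_a=\pm\omega_i$. First let $P$ be any bounded complex matrix function of period $t_0$. Denote its Fourier coefficients at the frequencies $\nu_l=2\pi l/t_0$ by $\hat P(l)$, and the Floquet multipliers by $\mu_m$.

For $\mathrm{Re}\,z>0$, the operator $G_z=(d/dt+z-i\hat\Omega)^{-1}$ on periodic functions is Hilbert-Schmidt. Hence $\mathcal D(z)=\det_2(1-G_zP)$ is analytic [10]. It has period $2\pi i/t_0$, and it tends to 1 as $\mathrm{Re}\,z\to\infty$. It is therefore an analytic function of $e^{-zt_0}$ in the unit disk, equal to 1 at the center.

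A Floquet solution gives a zero of $\mathcal D$ whenever $e^{zt_0}=\mu_m$. If the multipliers are distinct, Jensen's formula yields

$$\sum_m(\log|\mu_m|-\eta t_0)_+\le\frac{t_0}{2\pi}\int_0^{2\pi/t_0}\log|\mathcal D(\eta+i\theta)|\,d\theta .$$

In terms of the eigenvalues $x_j$ of $G_zP$ we have $\mathcal D=\prod(1-x_j)e^{x_j}$, so $\log|\mathcal D|\le\frac12\sum|x_j|^2$. Write $G_z=U|G_z|$ with $U$ unitary. The nonzero $x_j$ are also the nonzero eigenvalues of $U|G_z|^{1/2}P|G_z|^{1/2}$. By Weyl's inequality, $\sum|x_j|^2$ is at most the squared Hilbert-Schmidt norm of this operator, which is

$$\sum_{a,b,l,m}\frac{|\hat P_{ab}(l)|^2}{|z+i(\nu_m+\nu_l-\epsilon_a)|\,|z+i(\nu_m-\epsilon_b)|}.$$

The average over $\theta$ turns the sum over $m$ into an integral:

$$\sum_m\Big(\frac{\log|\mu_m|}{t_0}-\eta\Big)_+\le\frac12\sum_{a,b,l}|\hat P_{ab}(l)|^2\tau_\eta(\nu_l-\epsilon_a+\epsilon_b).\tag{4}$$

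Repeated multipliers are covered by continuity. Indeed, multiplying the fundamental solution by $e^{tY/t_0}$, with $Y$ small and generic, separates them and changes $P$ by $O(\|Y\|)$.

Now take $P$ from a trajectory on $[0,t_0-1]$. On the last unit of time take $P=Y-i\hat\Omega$, where $Y$ is anti-Hermitian, $\|Y\|\le\pi$, and $e^YM_{t_0-1}$ is a positive matrix. The multipliers are then the singular values of $M_{t_0-1}$. By the Oseledets theorem, the left side of (4) tends to $\sum(\lambda_m-\eta)_+$ as $t_0\to\infty$.

Being a convolution of two $L^2$ functions, $\tau_\eta$ is the Fourier transform of an integrable function. The right side of (4) is thus an integral, with integrable weights, of the periodic autocorrelations of the $P_{ab}$. These are bounded, and at each time lag their averages converge to the stationary autocorrelations.

Dominated convergence and Fatou's lemma now give (3), since at most $N$ exponents are positive. ∎

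Splitting the defining integral at $|\nu|=|x|/2$ and $|\nu-x|=|x|/2$ shows that $\tau_\eta(x)\le C\log(2+|x|/\eta)/(\eta+|x|)$. We shall use this in the form

$$\tau_\eta(x)\le\bar\tau_\eta(x):=C\sum_{j\ge0}\frac{j+1}{2^j\eta}\,\mathbf 1(|x|\le2^j\eta)\le\frac{C'}\eta .\tag{5}$$

## III. THE MODEL AND ITS CURVATURE FLUCTUATIONS

We use reduced units and write the Lennard-Jones potential as $\varphi(r^2)$, with $\varphi(R)=4(R^{-6}-R^{-3})$. The sites are $\ell x$, where $x\in\mathbb Z^3$ has even coordinate sum and is taken modulo $2L$, with $L\ge2$. There are $n=4L^3$ atoms. The neighbor distance is $r=\sqrt2\ell$ and the density is $\rho=\sqrt2/r^3$.

Let $b$ run over $(1,\pm1,0)$, $(1,0,\pm1)$, $(0,1,\pm1)$. The potential energy is

$$V=\sum_{x,b}\Phi_b(u_{x+b}-u_x),\qquad\Phi_b(y)=\varphi(|\ell b+y|^2).$$

We fix the center of mass, so $N=3(n-1)$.

The dynamical matrix is

$$D(k)=\alpha\,[B(k)+s\,a(k)I],\qquad\alpha=4r^2\varphi''(r^2),\qquad s=\frac{r^6-2}{28-8r^6},\tag{6}$$

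where

$$B=\sum_b(1-\cos k\cdot b)\,bb^T,\qquad a=\mathrm{Tr}B=\sum_b|e^{ik\cdot b}-1|^2 .$$

With $c_i=\cos k_i$, the entries are $B_{11}=4-2c_1(c_2+c_3)$, $B_{12}=2\sin k_1\sin k_2$, and their permutations. Throughout we assume $\rho>2/\sqrt7\simeq0.756$. Then $\alpha>0$, and $s>-1/14$ is an increasing function of $r$.

The lattice is stable in this whole range. To see this, note that the bonds are the edges of a tetrahedron with vertices $p_i$. For a unit vector $\psi$, let $t_i$ and $z_i$ be $\psi\cdot p_i$ and $e^{ik\cdot p_i}$ minus their means. Then $\sum t_i^2=1$, $a=4\sum|z_i|^2$, and

$$2\psi\cdot B\psi=\sum_{i<j}(t_i-t_j)^2|z_i-z_j|^2=4\sum t_i^2|z_i|^2+\sum|z_i|^2+2\Big|\sum t_iz_i\Big|^2\ge\frac a4 .$$

Thus $B\ge a/8$, and each phonon frequency $\omega_i(k)$ is comparable to $\sqrt{a(k)}$.

We allow a small correction to the force constants. Let $b_1,b_2,b_3$ be three bonds forming a lattice basis, and let $Z(k)\in\mathbb R^6$ have components $\sin(k\cdot b_j)$ and $\sin(2k\cdot b_j)$. For a real symmetric $6\times6$ matrix $Q$ we replace

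$$D(k)\ \to\ D(k)+Z(k)^TQZ(k)\,I .$$

This adds weak harmonic springs of finite range. We take $\|Q\|\le Q_0$, with $Q_0$ so small that the correction is at most half the lowest eigenvalue of (6). The force constants of Ref. [2] correspond to $Q=0$.

A Lennard-Jones bond breaks at a finite cost, so a convention is needed to keep arbitrarily large samples crystalline. For the thermodynamic limit we multiply the anharmonic part of $\Phi_b$ by a smooth cutoff, equal to 1 for $|y|\le\delta$ and to 0 for $|y|\ge2\delta$. The Hessian of that part is then $O(\delta)$. We fix $\delta$, independently of $n$ and $T$, so that $D/2\le K\le2D$ everywhere. Thermal distortions are $O(\sqrt T)$, far below $\delta$ at low temperature.

Take the Gibbs measure at $T\le1/2$ and $\Omega=\sqrt D$. Constants $C$ may depend on $\rho$, $\delta$ and $Q$, but not on $n$, $T$ or $\eta$.

The Brascamp-Lieb inequality [11] states that $\mathrm{Var}\,X\le T\langle\nabla X\cdot K^{-1}\nabla X\rangle$ for strictly convex $V$. For a function $f$ of one bond, put

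$$\hat f(q)=n^{-1/2}\sum_xe^{-iq\cdot x}f(u_{x+b}-u_x).$$

Since $|e^{ik\cdot b}-1|^2\le CD(k)$, translation invariance gives

$$\langle|\hat f(q)|^2\rangle\le CT\langle|\nabla f|^2\rangle+n\langle f\rangle^2\delta_{q0}.$$

A linear $f$ has zero mean, and Parseval's identity then gives $\langle|y|^2\rangle\le CT$. Consequently

$$\langle|\hat f(q)|^2\rangle\le CT^2(1+n\delta_{q0})\quad\text{if } f(0)=0\text{ and }|\nabla f|\le C|y|.\tag{7}$$

Let $X$ be the normal coordinate of the phonon $(q,l)$, and put $\zeta^\pm=\omega_l(q)X\mp i\dot X$. Then $\langle|\zeta^\pm|^2\rangle\le CT$. The quantity $\dot\zeta^\pm\mp i\omega_l\zeta^\pm$ is, up to a phase, a component of the anharmonic force, to which (7) applies. The spectral measure of $\zeta^\pm$ under the exact dynamics therefore satisfies

$$\int\big[T+(\nu\mp\omega_l(q))^2\big]S^\pm_{ql}(d\nu)\le CT^2.\tag{8}$$

Now consider the element of $W$ between the modes $(k,i)$ and $(k-q,j)$. It is $n^{-1/2}$ times a combination, with bounded coefficients, of the quantities $\hat f(q)$ in which $f$ is an entry of $\Phi_b''(y)-\Phi_b''(0)$. Split each such $f$ into its linear part and a remainder.

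By (5) and (7), the remainders contribute at most $CT^2/\eta$ per atom to (3). The linear parts vanish at $q=0$. For $q\ne0$ they are bounded combinations of the $\zeta^\pm$, and (8) applies. Writing $\bar h=\limsup_{n\to\infty}h/n$, we obtain

$$\bar h\le3\eta+\frac{CT^2}\eta+CT\,\mathcal T,\tag{9}$$

$$\mathcal T=\sum\int dq\,\sup_\nu\frac{\int dk\,\tau_\eta(\nu-F_q(k))}{1+(\nu-\omega_l(q))^2/T},\qquad F_q(k)=\pm\omega_i(k)\pm\omega_j(k-q).$$

The sum runs over branches and signs, and integrals over the Brillouin zone are normalized. The Riemann sums converge uniformly in $\nu$ because $\tau_\eta$ and the $\omega_i$ are Lipschitz.

Equation (9) resembles the geometric estimate: it contains a curvature variance, of order $T$, multiplied by a time $\mathcal T$. This time is determined by the harmonic spectrum alone.

## IV. RESULTS AND DISCUSSION

The first two theorems concern the thermodynamic limit just defined, for $0<T\le1/2$.

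**Theorem 1.** *For $Q=0$ and almost every $\rho>2/\sqrt7$,*

$$\bar h\le C\,T^{3/4}.$$

**Theorem 2.** *For every $\rho>2/\sqrt7$ and Lebesgue-almost every $Q$ with $\|Q\|\le Q_0$,*

$$\bar h\le C\,T\log^6(1/T).$$

The third concerns the Lennard-Jones crystal with no cutoff and $Q=0$. Let $\langle\cdot\rangle_e$ be the microcanonical average at excitation energy $3ne$, over the component of the energy surface surrounding the lattice configuration. Let $\lambda^{(2)}_-$ and $\lambda^{(2)}_+$ be the lower and upper limits of $(2t)^{-1}\log\langle\|M_t\|^2\rangle_e$ as $t\to\infty$.

**Theorem 3.** *Fix $L\ge2$. For all but finitely many $\rho>2/\sqrt7$, as $e\to0$,*

$$(c_\rho-o(1))\,e\le\lambda^{(2)}_-\le\lambda^{(2)}_+\le C_{\rho,L}\,e .$$

*The constant $c_\rho>0$ is independent of $L$ and is given by Eq. (16). It is about $2.9$ near $\rho=1$.*

### A. Three-phonon resonances: proof of Theorem 1

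Let $\Delta=F_q(k)-\omega_l(q)$. We claim that for almost every density

$$\mathrm{meas}\{(k,q):|\Delta|\le E\}\le CE\quad\text{for all }E>0.\tag{10}$$

The frequencies are even in $k$, so $\Delta=\pm\omega\pm\omega'\pm\omega''$ at wave vectors with $k+k'+k''=0$. If the three signs agree, the measure is $O(E^3)$. Otherwise relabel the phonons so that $|\Delta|=|\omega+\omega'-\omega''|$.

Restrict $s$ to a compact interval $I$ and drop the common factor $\sqrt\alpha$. By (6), $\partial_s\omega^2=a$ on every branch. The function $\Gamma(s)=(\omega+\omega')^2-\omega''^2$ satisfies $|\Gamma|\le C|\Delta|$. By the Cauchy-Schwarz inequality,

$$\frac{d\Gamma}{ds}=(\omega+\omega')\Big(\frac a\omega+\frac{a'}{\omega'}\Big)-a''\ge(\sqrt a+\sqrt{a'})^2-a''=:\kappa .\tag{11}$$

To bound $\kappa$ from below, define $X,Y\in\mathbb C^6$ by $X_b=1-e^{-ik\cdot b}$ and $Y_b=e^{ik'\cdot b}-1$. Then $|X|^2=a$, $|Y|^2=a'$ and $|X+Y|^2=a''$. By symmetry we may assume $t=|Y|/|X|\le1$. Comparing the phases of $X_b$ and $Y_b$ gives

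$$\kappa=\frac{|Y-tX|^2}t\ge4\sum_b\sin^2\frac{k'\cdot b}2\,\sin^2\frac{k''\cdot b}2 .$$

Keep only $b_1,b_2,b_3$, for which the six angles are independent and uniform. The arithmetic-geometric mean inequality bounds $\kappa^{-5/4}$ by a constant times a product of six factors $|\sin|^{-5/6}$. Hence $\kappa^{-5/4}$ is integrable.

Let $s_*(k,k')$ minimize $|\Gamma|$ on $I$. By (11), $|\Gamma(s)|\ge\kappa|s-s_*|$ on $I$. Let $\pi_j$ be the distribution of $s_*$ over the set where $2^{-j-1}<\kappa/64\le2^{-j}$, for $j\ge0$. Its total mass is at most $C2^{-5j/4}$. The left side of (10) is at most

$$\sum_j\pi_j\big([s-C2^jE,\,s+C2^jE]\big)\le CE\sum_j2^j\pi_j^*(s),$$

where $\pi_j^*$ is the Hardy-Littlewood maximal function of $\pi_j$.

By the weak maximal inequality, $\pi_j^*$ is finite almost everywhere, and the set where $\pi_j^*>2^{-9j/8}$ has length at most $C2^{-j/8}$. The Borel-Cantelli lemma shows that the last sum converges for almost every $s$. This proves (10).

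For any $\nu$, either $|\nu-F_q|\ge|\Delta|/2$ or $|\nu-\omega_l|\ge|\Delta|/2$. From (5) and (10),

$$\mathcal T\le\sum\iint\Big[\bar\tau_\eta(\Delta/2)+\frac{C/\eta}{1+\Delta^2/4T}\Big]dk\,dq\le C\log^2\frac1\eta+\frac{C\sqrt T}\eta .$$

Taking $\eta=T^{3/4}$ in (9) proves the theorem. ∎

### B. Group velocities: proof of Theorem 2

The loss in Theorem 1 arises because (8) locates the true phonon frequencies only to within $\sqrt T$. We now show that for almost every $Q$ their location is irrelevant:

$$\int dq\,\sup_\nu\mathrm{meas}\{k:|F_q(k)-\nu|<E\}\le CE\log^4(1/E),\qquad E\le\tfrac12 .\tag{12}$$

With (5) this gives $\mathcal T\le C\log^6(1/\eta)$, and $\eta=T$ in (9) proves the theorem. We establish (12) in four steps.

*Step 1: regularity of the branches.* Branches cross where $B$ has a multiple eigenvalue, independently of $Q$. This set has dimension at most one, as follows.

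The matrix $B/2$ is $\mathrm{diag}(d_i)$ plus the matrix $(\sin k_i\sin k_j)$, where $d_1=1+c_1(c_1-c_2-c_3)$ and cyclically. If no sine vanishes, $B/2-\mu I$ can have rank one only when $d_1=d_2=d_3=\mu$. Since $d_1-d_2=(c_1-c_2)(c_1+c_2-c_3)$, this happens on curves.

On the plane $k_1=0$ the discriminant is not identically zero, because $B(0,\frac\pi2,\frac\pi2)$ has eigenvalues $2,4,6$. The other planes on which a sine vanishes are equivalent to this one.

Off the crossings, a branch $\omega$ is analytic. Moreover $|\nabla\omega|\le C$, because $\|\nabla D\|\le C\sqrt a$. The derivatives of $\omega$ are semialgebraic functions of the sines and cosines of the $k_i$. We use the standard fact that the number of connected components is bounded in a semialgebraic family [12].

In particular, each component of $\nabla\omega$ has boundedly many intervals of monotonicity on each coordinate line. Hence $H=\nabla\nabla\omega$ is integrable.

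Let $\sigma_1\ge\sigma_2$ be the two largest singular values of $H$, and set $w=1+\sigma_1$. Apply the area formula on coordinate planes to each $2\times2$ minor of $H$. The number of isolated preimages is bounded, so every cube $\mathcal C$ of side $g$ satisfies

$$\int\sigma_1\sigma_2\,\mathbf 1(\nabla\omega\in\mathcal C)\,dk\le Cg^2.\tag{13}$$

*Step 2: averaging over $Q$.* Put

$$m(\epsilon)=\int w\,\mathbf 1(\sigma_1\sigma_2\le\epsilon w)\,dk .$$

We show that its average over $Q$ is at most $C\epsilon$.

Fix $k$. Since $\cos\theta$ and $\cos2\theta$ never vanish together, the map $v\mapsto\nabla(v\cdot Z)(k)$ from $\mathbb R^6$ to $\mathbb R^3$ has a right inverse bounded uniformly in $k$. We can therefore choose uniformly bounded vectors $v_1,v_2\perp Z(k)$ whose images are orthonormal.

Add $\sum Y_{ab}v_av_b^T$ to $Q$, with $Y$ a symmetric $2\times2$ matrix. The norm of this addition is comparable to $\|Y\|$, uniformly in $k$. It leaves $\omega(k)$ and $\nabla\omega(k)$ unchanged, and it adds exactly $Y$ to a $2\times2$ compression of $\omega H$.

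Let $x,x'$ be the eigenvalues of that compression, with $|x|\ge|x'|$. Compression cannot increase singular values, and $\omega\le C$. Hence $\sigma_1\sigma_2\le\epsilon w$ implies one of two alternatives:

- $|x'|\le C\epsilon$. For $Y$ in a bounded set this has measure $O(\epsilon)$, as one sees by adding multiples of the identity.
- $|x|\le1$ and $|xx'|\le C\epsilon$. This also has measure $O(\epsilon)$, because the volume element is proportional to $|x-x'|\,dx\,dx'$.

By Fubini's theorem, the set of such $Q$ has measure $O(\epsilon)$ uniformly in $k$. Also, $2\omega H=\nabla\nabla\omega^2-2\nabla\omega\nabla\omega^T$ gives the integrable majorant $w\le C(w|_{Q=0}+a^{-1/2})$. The bound on the average of $m(\epsilon)$ follows. Thus, for almost every $Q$,

$$\sum_{j\ge1}\frac{2^jm(2^{-j})}{j^2}<\infty.\tag{14}$$

*Step 3: spreading of the velocities.* Partition velocity space into cubes of side $g\le1/2$, and give each cube the mass $\int w\,\mathbf 1(\nabla\omega\in\mathcal C)\,dk$. We split this mass according to the size of $\sigma_1\sigma_2/w$.

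By (13), the region $2^{-j-1}<\sigma_1\sigma_2/w\le2^{-j}$ puts at most $C2^jg^2$ in each cube. Its total mass is at most $m(2^{-j})$. The $\ell^2$ norm of its masses is therefore at most $Cg\,[2^jm(2^{-j})]^{1/2}$. Likewise, the region $\sigma_1\sigma_2/w>1/2$ contributes at most $Cg$.

Stop when $2^{-j}\simeq g^2$. By (14), the remaining mass is $O(g)$. Summing over $j$ with the Cauchy-Schwarz inequality and (14) gives a total $\ell^2$ norm of at most $Cg\log^{3/2}(1/g)$.

For two branches $\omega,\omega'$, another application of Cauchy-Schwarz gives

$$\iint w(k)w'(k')\,\mathbf 1\big(|\nabla\omega(k)\pm\nabla\omega'(k')|\le g\big)\,dk\,dk'\le Cg^2\log^3(1/g).$$

A sum over dyadic $g\ge\sqrt E$ then yields

$$\iint\frac{1+\|\nabla\nabla F_q\|}{E+|\nabla F_q|^2}\,dk\,dq\le C\log^4(1/E).\tag{15}$$

*Step 4: level sets.* Write $F=F_q$, and let $f$ be $F-\nu$ truncated to $[-E,E]$. Almost everywhere,

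$$\mathbf 1(|F-\nu|<E)\le\frac E{E+|\nabla F|^2}+\nabla f\cdot\frac{\nabla F}{E+|\nabla F|^2}.$$

Integrate the last term by parts. This is legitimate because almost every coordinate line avoids the crossings and $\nabla\nabla F$ is integrable. Since $|f|\le E$,

$$\mathrm{meas}\{|F-\nu|<E\}\le CE\int\frac{1+\|\nabla\nabla F\|}{E+|\nabla F|^2}\,dk .$$

The right side does not depend on $\nu$, so (15) gives (12). ∎

### C. The second moment: proof of Theorem 3

*Upper bound.* For nonzero wave vectors, $\kappa>0$ in (11). Otherwise $Y=tX$ with $t>0$, and the three distinct points $(e^{-ik\cdot b})_b$, $(1)_b$, $(e^{ik'\cdot b})_b$ of a sphere would be collinear. Each three-phonon resonance of the finite lattice therefore occurs at one density at most. Exclude these densities.

One step of Birkhoff normal form now removes the cubic terms of $\mathcal H$. In the new variables, the generator of the tangent dynamics is anti-Hermitian up to $O(e)$. Hence $\|M_t\|\le C\exp(Cet)$ on every trajectory, with $C$ depending on $\rho$ and $L$.

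*An unstable periodic orbit.* Zone-boundary modes have been used before to estimate exponents in chains [13]. Here we need an orbit with exactly one unstable direction. Consider the space $\mathcal E$ of displacements

$$u_x=\big(\chi_1(-1)^{x_1},\,\chi_2(-1)^{x_2},\,\chi_3(-1)^{x_3}\big).$$

These are the longitudinal modes at $X_1=(\pi,0,0)$ and at its permutations $X_2,X_3$. Summing over the twelve neighbors gives a force of the same form, so $\mathcal E$ is invariant. The potential per atom is

$$\frac12\sum_{i<j}\sum_{\pm,\pm}\varphi\big((\ell\pm2\chi_i)^2+(\ell\pm2\chi_j)^2\big)=\text{const}+\frac{\omega_X^2}2|\chi|^2+\alpha_1\sum_i\chi_i^4+\alpha_2\sum_{i<j}\chi_i^2\chi_j^2+O(\chi^6).$$

Taylor expansion gives $\alpha_1=32(\varphi''+2r^2\varphi'''+\frac13r^4\varphi'''')$ and $\alpha_2=\alpha_1+\frac{64}3r^4\varphi''''$. Explicitly,

$$\omega_X^2=\frac{1152(4-r^6)}{r^{14}},\qquad\alpha_1=\frac{768(63-2r^6)}{r^{16}},\qquad\alpha_2=\frac{768(399-42r^6)}{r^{16}}.$$

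In our range $r^6<7/2$, so $\alpha_2>2\alpha_1>0$.

Take the orbit $\chi_1=\chi_2=\chi(t)$, $\chi_3=0$, of small amplitude $A$. To leading order $3e=\omega_X^2A^2$ and

$$\ddot\chi+\omega_X^2\chi+\gamma\chi^3=0,\qquad\gamma=4\alpha_1+2\alpha_2 .$$

The two transverse directions in $\mathcal E$ decouple, and obey $\ddot J+(\omega_X^2+\gamma'\chi^2+O(A^4))J=0$. The squared frequency of $\chi$ is $\omega_X^2+\frac34\gamma A^2+O(A^4)$. First-order averaging therefore gives the Floquet exponents

$$\pm\frac{A^2}{8\omega_X}\Big[\sqrt{3(\gamma'-\gamma)(3\gamma-\gamma')}+o(1)\Big].$$

In the direction $(1,-1,0)$ we have $\gamma'=12\alpha_1-2\alpha_2$. The radicand is negative and the motion is elliptic. In the direction $(0,0,1)$ we have $\gamma'=4\alpha_2$. This gives one positive exponent $\Lambda=2(c_\rho+o(1))e$, where

$$c_\rho=\frac3{8\omega_X^3}\sqrt{3(\alpha_2-2\alpha_1)(6\alpha_1+\alpha_2)}.\tag{16}$$

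*Stability of all other modes.* Along the orbit, the symmetric matrix $K(t)$ preserves $\mathcal E$ and hence $\mathcal E^\perp$. It couples only wave vectors that differ by $0$ or by some $X_i$. Advancing the orbit by half a period is the same as translating it by $b_0=(1,1,0)$.

Compose the half-period propagator with the inverse translation. On each block of coupled modes this map preserves $|\xi^+|^2-|\xi^-|^2$. At $A=0$ its eigenvalues are $e^{-ik\cdot b_0}e^{\pm i\pi\omega/\omega_X}$, with signature $\pm$. By Krein's theorem [14], the spectrum stays on the unit circle for small $A$ unless two eigenvalues of opposite signature coincide.

A coincidence requires $\omega+\omega'=m\omega_X$ for an integer $m$, which is odd only if $k-k'$ is $X_1$ or $X_2$. Since $\omega^2/\omega_X^2\le2(1+s)/(1+2s)<9/4$, only $m=1$ and $m=2$ can occur. The case $m=1$ is a three-phonon resonance and has been excluded.

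Suppose $\omega+\omega'=2\omega_X$ for infinitely many $s$. Then $4\omega^2\omega'^2=(4\omega_X^2-\omega^2-\omega'^2)^2$ identically. After removing $\alpha$, each squared frequency has degree one in $s$, so the three must be proportional. Comparing slopes gives $\sqrt a+\sqrt{a'}=8$. But

$$16-a=2\prod_i(1+c_i)+2\prod_i(1-c_i)\ge0 .$$

Hence $a=a'=16$ and $\omega=\omega'=\omega_X$, so both modes correspond to the eigenvalue 8 of $B$.

The condition $a=16$ means $(c_1,c_2,c_3)=(-1,c,1)$ up to permutation, and there $B=2\,\mathrm{diag}(3+c,2,3-c)$. The eigenvalue 8 thus belongs only to the modes of $\mathcal E$. After excluding finitely many more densities, $\Lambda$ is the only positive exponent of the orbit.

*From the orbit to the average.* Let $f$ be the flow on the energy surface over one period $t_*$. Near a point of the orbit choose coordinates $(x,y)\in\mathbb R\times\mathbb R^d$ with $Df(0)=\mathrm{diag}(\mu,R)$. Here $|\mu|=\exp(\Lambda t_*)$, and $\|R\|\le1+\epsilon$ in a suitable norm, with $\epsilon$ arbitrarily small. Choose a box $|x|,|y|\le r_0$ in which $\|Df-Df(0)\|\le\epsilon$.

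Consider a graph over $|x|\le r_0$ with slope at most $1/2$ and height at most $r_0/2$ at $x=0$. Its image contains a graph over the same interval with the same slope bound. The coordinate $x$ is stretched by at least $|\mu|-2\epsilon$, and the height at $x=0$ grows by at most a factor $1+3\epsilon$.

Now take any horizontal segment with $|y|\le\frac12r_0(1+3\epsilon)^{-j}$. It contains an interval of length at most $2r_0(|\mu|-2\epsilon)^{-j}$ whose image under $f^j$ has length at least $2r_0$. By Cauchy-Schwarz, $\int\|Df^j\|^2dx\ge2r_0(|\mu|-2\epsilon)^j$ on that interval.

The microcanonical density is smooth and positive, so integration over $y$ gives

$$\langle\|M_{jt_*}\|^2\rangle_e\ge c\,(|\mu|-2\epsilon)^j(1+3\epsilon)^{-jd}.$$

Letting $j\to\infty$ and then $\epsilon\to0$ gives $\lambda^{(2)}_-\ge\Lambda/2$. ∎

### D. Comparison with the Ricci curvature estimate

The origin of the $e^2$ law of Ref. [2] is now clear. The part of $K$ that is linear in the displacements has zero trace, because $\sum_x(u_{x+b}-u_x)=0$. The Ricci curvature therefore has variance $O(e^2)$, and the formula of Ref. [1] is proportional to that variance at low energy. The traceless part of the curvature tensor has variance of order $e$, and it is this part that enters (9).

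The traceless part does produce an extensive instability. Take $\rho=1$ and the standing wave $\chi_2=\chi_3=0$ of amplitude $A$. It couples $k$ only to $k'=k-X_1$, in blocks that do not depend on $n$.

At $k=(\frac\pi2,\frac\pi2,0)$ the lowest branches at $k$ and $k'$ are simple. Their frequency is $\omega_X/2$ and their polarizations are $(1,\mp1,0)$. Only the bonds $(1,0,\pm1)$ couple them, with equal contributions proportional to $\varphi''+\ell^2\varphi'''\ne0$. The detuning $\Delta=\omega(k)+\omega(k')-\omega_X$ has a nonzero derivative in $k_2$ at this point.

First-order averaging gives the growth rate $(\beta^2A^2-\Delta^2/4)^{1/2}+o(A)$ near this point, with $\beta\ne0$. As $n\to\infty$, a fraction of order $A$ of the modes thus grows at a rate of order $A$. The invariant measure on this orbit has $h/n\ge ce$. No bound valid for all invariant measures of energy density $e$ can therefore be better than linear.

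This resonance also shows that $\rho=1$ itself is one of the densities excluded in the proof of Theorem 3 when $L$ is even. All other densities sufficiently close to 1 are covered.

## V. CONCLUSIONS

We have bounded the sum of the positive Lyapunov exponents of a rare gas crystal by the fluctuations of its full curvature tensor. In the thermodynamic limit the bound is $T^{3/4}$ per atom for nearest-neighbor forces at almost every density, and $T\log^6(1/T)$ for generic force constants. For a finite Lennard-Jones crystal the second-moment exponent is of order $e$, with an explicit lower bound, at all but finitely many densities.

Several questions remain open. Theorems 1 and 2 control the mean of the positive exponents, not the largest one, and we have no matching lower bound for the Gibbs measure. The second moment in Theorem 3 can be dominated by rare trajectories, so the exponent of a typical trajectory may be smaller. Finally, our results concern low temperatures and do not locate the crossover to strong chaos.
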